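# WHICH FEATURES OF A LARGE COVARIANCE MATRIX PAY THE LOGARITHMIC PRICE OF DIMENSION?

Claude

*Autonomous unpublished manuscript*

Estimating a sparse covariance or precision matrix of size $p$ requires a sample size of order at least $\log p$. We determine which features of the matrix escape this requirement. The data are Gaussian with unknown variances, and the correlation matrix is only assumed to have eigenvalues bounded away from zero and infinity. We show that, with fewer than $c\log p$ observations, two such matrices cannot be distinguished up to relabeling if their absolute entries have the same histogram, however those entries are arranged. This gives a complete characterization: a feature that ignores labels can be estimated with a sample size independent of $p$ if and only if it is asymptotically a continuous function of that histogram. On matrices of bounded degree, every other Lipschitz feature requires order $\log p$ observations. The characterization separates two kinds of sparsity that have the same estimation rate. Whether the covariance matrix has at most $dp$ nonzero off-diagonal entries can be tested with order $d/\log d$ observations, however large $p$ is, and this order is optimal. For fixed $d$, the same question about the precision matrix requires order $\log p$ observations.

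**1. Introduction.** Sparsity is the usual assumption under which a large covariance matrix is estimated from a small sample. It may be imposed on the covariance matrix, as in thresholding [Bickel and Levina (2008)], or on its inverse, as in Gaussian graphical models [Rothman et al. (2008)]. Lam and Fan (2009) treated these models, together with sparse Cholesky factors, by penalized likelihood. With $s$ nonzero parameters and $n$ observations, they obtained a squared Frobenius error of order $s\log p/n$ in each case. Their results suggest that high dimensionality costs a factor $\log p$, and that the cost is the same for the different kinds of sparsity. For estimating the matrix itself, later work supports this view. The logarithm is necessary [Cai and Zhou (2012)], and at small degrees the supports of covariance and precision matrices are equally hard to recover [Ren et al. (2015)].

Many questions, however, concern the matrix as a whole. One may ask whether it is sparse, whether its inverse is sparse, or what its determinant or spectrum is. The answers do not depend on where the nonzero entries are. Since the factor $\log p$ is the cost of locating these entries, it is not clear that such questions should pay it.

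A few cases are understood. The Frobenius distance from the identity can be assessed without a logarithm [Chen, Zhang and Zhong (2010), Cai and Ma (2013)]. Kong and Valiant (2017) estimated the $k$th spectral moment from order $p^{1-2/k}$ observations, which is free of $p$ only for $k\le2$. Fan, Rigollet and Wang (2015) estimated functionals of sparse correlation matrices by thresholding, and Hero and Rajaratnam (2011) studied extreme sample correlations for fixed $n$. Efron (2007, 2010) showed that the variance of a histogram of correlated normal variables depends on the correlations through their power sums; see also Azriel and Schwartzman (2015). To our knowledge, no general criterion is available for deciding when the sample size must grow with $p$.

In this paper, we give such a criterion. The main step, Theorem 1, shows that Efron's power sums determine much more than a variance. For $n\le c\log p$, they determine the entire distribution of the data in total variation, once labels and scales are ignored. No sparsity is assumed. Theorem 2 then identifies all features that can be estimated with a bounded sample size, in the spirit of the characterization of testable graph properties by Alon et al. (2009). Theorem 3 shows that, for Lipschitz features of matrices of bounded degree, no sample size between a constant and $\log p$ occurs.

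We apply these results to the problem of checking the sparsity assumption. Section 3 finds the optimal sample size for covariance matrices, which does not involve $p$. Section 4 shows that for precision matrices the logarithm cannot be avoided. All proofs are in Section 5.

For a matrix, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. For a function, $\|\cdot\|$ is the $L^2$ norm. The Euclidean norm is $|\cdot|$, and TV is the total variation distance.

**2. Estimation with a bounded sample size.**

2.1. *Technical conditions.* We observe independent vectors $\mathbf y_1,\dots,\mathbf y_n$ from $N(0,\mathbf W\Gamma\mathbf W)$. Here $\Gamma=(\gamma_{ij})$ is a correlation matrix, and $\mathbf W$ is an arbitrary unknown diagonal matrix of standard deviations. Fix $M\ge2$. Our only condition is

(A) The eigenvalues of $\Gamma$ lie in $[1/M,M]$.

Let $\mathcal C_p$ be the set of $p\times p$ correlation matrices satisfying (A). Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $M$ and may change from line to line.

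A *relabeling* replaces $\Gamma$ by $\Pi\Gamma\Pi^T$, where $\Pi$ is a signed permutation matrix. Let $x_i\in\mathbb R^n$ contain the observations on variable $i$, divided by their standard deviation, and let $[x_i]$ be the line that $x_i$ spans. When labels, signs and scales are ignored, what remains of the data is the unordered list $\{[x_1],\dots,[x_p]\}$. We denote its law by $Q_\Gamma$. Lemma 1 shows that bounds on these laws give lower bounds for all procedures, invariant or not.

Define the *profile* and the power sums of $\Gamma$ by
$$
\nu_\Gamma=\frac1p\sum_{i\ne j}\gamma_{ij}^2\,\delta_{|\gamma_{ij}|},\qquad m_l(\Gamma)=\frac1p\sum_{i\ne j}\gamma_{ij}^l .
$$
The profile is a weighted histogram of the absolute correlations. Under (A), it is supported on $[0,1-1/M]$ and has mass at most $M$. For even $l\ge2$,
$$
m_l(\Gamma)=\int x^{l-2}\,d\nu_\Gamma(x)\le M(1-1/M)^{l-2}.\tag{2.1}
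$$

2.2. *Properties of the unlabeled sample.* Put $\rho=1-1/(2M)$.

THEOREM 1 (Indistinguishability). *For all $n,p$ and all $\Gamma,\Gamma'\in\mathcal C_p$,*
$$
\mathrm{TV}(Q_\Gamma,Q_{\Gamma'})\le\Bigg[\sum_{l=2,4,\dots}\binom{n+l-1}{l}\rho^{-2l}\{m_l(\Gamma)-m_l(\Gamma')\}^2\Bigg]^{1/2}+e^{Cn}p^{-c}.\tag{2.2}
$$
*In particular, there is $c_0>0$, depending only on $M$, such that the distance tends to zero as $p\to\infty$ whenever $\nu_\Gamma=\nu_{\Gamma'}$ and $n\le c_0\log p$.*

The matrices in Theorem 1 may be dense, and they may have different graphs, spectra and inverses. By (2.1), for fixed $n$ the series in (2.2) is dominated by a convergent series that does not depend on $p$. Hence the distance also tends to zero when $n$ is fixed and the two profiles have the same weak limit. The range $n\le c_0\log p$ is optimal up to the constant, because a large multiple of $\log p$ observations locates all entries above a given size.

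2.3. *The features that can be estimated.* Let $\mathcal A_p\subset\mathcal C_p$ be classes closed under relabeling; $\mathcal A_p=\mathcal C_p$ is allowed. A *feature* is a real function $T$ on $\bigcup_p\mathcal A_p$ that is unchanged by relabeling. Let $n_p(T,\epsilon)$ be the smallest $n$ for which some estimator satisfies
$$
\sup_{\Gamma\in\mathcal A_p,\ \mathbf W}P\{|\hat T-T(\Gamma)|>\epsilon\}\le1/4 .
$$
We call $T$ *dimension-free* if $\limsup_p n_p(T,\epsilon)<\infty$ for every $\epsilon>0$.

THEOREM 2 (Characterization). *A feature $T$ is dimension-free if and only if the following condition holds.*

(B) *Whenever $\Gamma_p,\Gamma_p'\in\mathcal A_p$ have profiles converging weakly to the same limit along a sequence $p\to\infty$, we have $T(\Gamma_p)-T(\Gamma_p')\to0$.*

For example, the ideal thresholding risk $p^{-1}\sum_{i\ne j}\min(\gamma_{ij}^2,\lambda^2)$ is dimension-free for each $\lambda>0$, since it is the integral of a continuous function against $\nu_\Gamma$. We can thus learn how well an oracle could threshold the matrix from a sample far too small to carry out the thresholding. In contrast, Section 4 shows that (B) fails for $p^{-1}\log|\Gamma|$, for $p^{-1}\operatorname{tr}(\Gamma^{-1})$ and for the largest eigenvalue.

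For sparse matrices, we can also say what happens when (B) fails.

THEOREM 3 (Dichotomy). *Fix $d\ge1$, and let $\mathcal A_p$ consist of the matrices in $\mathcal C_p$ with at most $d$ nonzero off-diagonal entries in each row. Let $T$ be a feature that is Lipschitz for the norm $p^{-1/2}\|\cdot\|_F$, uniformly in $p$. Then $n_p(T,\epsilon)=O(\log p)$ for every $\epsilon>0$. Moreover, either $T$ is dimension-free, or there is $\epsilon>0$ such that $n_p(T,\epsilon)\ge c_0\log p$ for infinitely many $p$.*

**3. Testing sparsity of the covariance matrix.** For a $p\times p$ matrix $\mathbf B$ and an integer $d$, remove the $dp$ off-diagonal entries of largest absolute value. Let $D_d(\mathbf B)$ be the sum of squares of the remaining off-diagonal entries, divided by $p$. Thus $D_d(\Gamma)=0$ means that the covariance matrix has at most $dp$ nonzero off-diagonal entries, which is the notion of sparsity used by Lam and Fan (2009). Within $\mathcal C_p$, consider
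$$
H_0:\ D_d(\Gamma)=0\qquad\text{against}\qquad H_1:\ D_d(\Gamma)\ge\epsilon .\tag{3.1}
$$
Let $n_p^{\rm cov}(d,\epsilon)$ be the smallest $n$ for which some test has both worst-case error probabilities at most $1/4$.

THEOREM 4 (Optimal sample size). *Let $0<\epsilon\le1/100$. There are constants $c,C,d_0$, depending only on $M$ and $\epsilon$, such that for $d\ge d_0$,*
$$
\frac{c\,d}{\log d}\le\liminf_{p\to\infty}n_p^{\rm cov}(d,\epsilon)\le\limsup_{p\to\infty}n_p^{\rm cov}(d,\epsilon)\le\frac{C\,d}{\log d}.
$$

Estimating such a matrix with a small error per row takes order $d\log p$ observations. Checking the assumption is therefore cheaper by a factor $\log p\,\log d$. The optimal test uses only the signs of the observations.

The gain of $\log d$ has a counterpart for independent normal means, due to Carpentier and Verzelen (2019). Our test adapts the Fourier statistics used there and by Jin and Cai (2007). The lower bound uses moment matching, as in Cai and Low (2011) and Wu and Yang (2019). Those arguments do not apply directly here, because the $p^2$ sample correlations are functions of only $np$ numbers and are far from independent. Theorem 1 takes the place of independence.

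**4. Testing sparsity of the precision matrix.** The inverse correlation matrix $\Gamma^{-1}$ has the same zeros as the precision matrix. Define $n_p^{\rm prec}(d,\epsilon)$ by replacing $\Gamma$ with $\Gamma^{-1}$ in (3.1).

THEOREM 5 (The logarithm is necessary). *Let $0<\epsilon\le1/100$ and $d\ge32$. There is $C$, depending only on $M$ and $\epsilon$, such that for all large $p$,*
$$
c_0\log p\le n_p^{\rm prec}(d,\epsilon)\le Cd\log p .
$$
*The lower bound also holds for the smaller alternative $D_{\lfloor d^2/32\rfloor}(\Gamma^{-1})\ge\epsilon$.*

The lower bound comes from two matrices that differ only in signs. For $q$ a power of two, let $\mathbf H$ be a Hadamard matrix of order $q$, and set
$$
\mathbf G_q=q^{-1/2}\begin{pmatrix}0&\mathbf H\\ \mathbf H^T&0\end{pmatrix},\qquad \mathbf J=\begin{pmatrix}\mathbf I&0\\0&-\mathbf I\end{pmatrix}.
$$
Then $\mathbf G_q^2=\mathbf I$ and $\mathbf J\mathbf G_q=-\mathbf G_q\mathbf J$. Define
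$$
\mathbf A=\mathbf G_q\otimes\mathbf I+\mathbf J\otimes\mathbf G_q,\qquad \mathbf A'=\mathbf G_q\otimes\mathbf I+\mathbf I\otimes\mathbf G_q .
$$
These matrices have the same absolute entries, with $2q$ nonzeros in each row. Since $\mathbf A^2=2\mathbf I$ and $\mathbf A'^3=4\mathbf A'$,
$$
(\mathbf I+\mathbf A/4)^{-1}=\tfrac87(\mathbf I-\mathbf A/4),\qquad(\mathbf I+\mathbf A'/4)^{-1}=\tfrac76\mathbf I-\tfrac13\mathbf A'+\tfrac16\mathbf G_q\otimes\mathbf G_q .\tag{4.1}
$$
The second inverse has $q^2$ additional nonzeros in each row.

The two correlation matrices $\mathbf I+\mathbf A/4$ and $\mathbf I+\mathbf A'/4$ also differ in other ways. Their log determinants per variable are $\frac12\log\frac78$ and $\frac14\log\frac34$. Their largest eigenvalues are $1+\sqrt2/4$ and $3/2$, and their inverses have diagonal entries $8/7$ and $7/6$. By Theorem 1, applied to block diagonal copies, each of these features needs at least $c_0\log p$ observations.

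We note the limits of these results. The lower bounds use the fact that the variances are unrestricted, and we do not prove them for known variances. Theorem 5 gives the order in $p$ but leaves the order in $d$ open. Sparsity of a Cholesky factor in a prescribed ordering depends on the labels and is not covered.

**5. Proofs.** We start with five lemmas. The first reduces general tests to the laws $Q_\Gamma$. The next two compare unordered samples of independent variables, and the last two give normal approximations under condition (A).

LEMMA 1. *Consider any test between the relabelings of $\Gamma$ and the relabelings of $\Gamma'$, with $\mathbf W$ arbitrary. Its two worst-case error probabilities sum to at least $1-\mathrm{TV}(Q_\Gamma,Q_{\Gamma'})$.*

PROOF. Under both hypotheses, draw $\Pi$ uniformly, and draw the logarithms of the standard deviations independently and uniformly from $[-a,a]$. Describe the $p$ data columns by their directions and the logarithms of their lengths. As $a\to\infty$, the latter can be replaced by uniform variables independent of the directions, with vanishing error in total variation. The directions are obtained from the unordered list of lines by choosing a random order and random signs. So the limiting distance between the two mixtures is at most $\mathrm{TV}(Q_\Gamma,Q_{\Gamma'})$. □

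Let $(\mathcal X,\sigma)$ be a probability space. All densities below are with respect to $\sigma$. Fix a symmetric function $F:\mathcal X^p\to[0,1]$. For $u\in L^2(\sigma^r)$, write
$$
\Lambda(u;f_{r+1},\dots,f_p)=\int F\cdot(u\otimes f_{r+1}\otimes\cdots\otimes f_p)\,d\sigma^p .
$$
For a list $f=(f_1,\dots,f_p)$ of densities, write $\Lambda(f)=\int F\cdot(f_1\otimes\cdots\otimes f_p)\,d\sigma^p$. The total variation distance between the unordered samples from two lists $f$ and $g$ is the supremum of $|\Lambda(f)-\Lambda(g)|$ over $F$.

LEMMA 2. *Suppose that $u$ integrates to zero in each of its $r$ arguments, and that at least $b\ge1$ of the densities $f_{r+1},\dots,f_p$ are bounded below by $\kappa\in(0,1)$. Then*
$$
|\Lambda(u;f_{r+1},\dots,f_p)|\le\sqrt{r!}\,(\kappa b)^{-r/2}\|u\| .
$$

PROOF. Each of $b$ such densities is a mixture that gives weight $\kappa$ to $\sigma$. Condition on the set of variables drawn from this component, whose size $N$ is binomial$(b,\kappa)$, and on the values of the other variables among $r+1,\dots,p$. Then $F$ is a symmetric function of $N+r$ arguments, integrated against $\sigma^{N+r}$.

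By symmetry, we may replace $u$ by its average over the $\binom{N+r}{r}$ subsets of $r$ arguments. Terms from different subsets are orthogonal. So the conditional integral is at most $\binom{N+r}{r}^{-1/2}\|u\|$ in absolute value. The result follows from Jensen's inequality and
$$
E\binom{N+r}{r}^{-1}=\frac{r!\,b!}{\kappa^r(b+r)!}\sum_{j=0}^b\binom{b+r}{j+r}\kappa^{j+r}(1-\kappa)^{b-j}\le\frac{r!}{(\kappa b)^r}.\qquad\square
$$

The next lemma says that an unordered sample is governed by the first two moments of its list of densities. On finite alphabets, a principle of this kind underlies the central limit theorem of Valiant and Valiant (2011). Han and Niles-Weed (2024) studied related permutation mixtures. We need a bound that does not involve the size of the space.

Partition $\{1,\dots,p\}$ into blocks $B$ with sizes between $m=\lfloor p^{1/5}\rfloor$ and $2m$. Let $\bar f$ be the average of all the $f_i$. Let $\bar f_B$ and $f_B^{(2)}$ be the averages of $f_i$ and $f_i\otimes f_i$ over $B$. For a fixed $\Theta\in L^2(\sigma^2)$, put
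$$
\omega(f)=\sum_B\frac{|B|}p\big(\|\bar f_B-1\|+\|f^{(2)}_B-\Theta\|\big).
$$
For $K\ge2$, call $f$ *$K$-regular* if all its densities are at most $K$ and at least $3p/4$ of them are at least $1/K$ everywhere.

LEMMA 3. *If $f$ and $g$ are $K$-regular, then, with an absolute constant $C$,*
$$
|\Lambda(f)-\Lambda(g)|\le K^C\big\{\sqrt p\,\|\bar f-\bar g\|+\omega(f)+\omega(g)+p^{-1/10}\big\}.
$$

PROOF. We may assume that $p$ exceeds a large fixed power of $K$, since otherwise the bound is trivial. Put $L=3K^3$ and $\omega=\omega(f)+\omega(g)$.

*Step 1: Small changes.* Let $h$ and $h'$ be lists bounded by $L$, and suppose that $h_i,h_i'\ge1/L$ for at least $3p/4$ indices. We claim that
$$
|\Lambda(h)-\Lambda(h')|\le CL^2\Big\{\sqrt p\,\|\bar h-\bar h'\|+\frac1p\sum_i\|h_i-h_i'\|\Big\}.\tag{5.1}
$$
Set $u_i=h_i'-h_i$ and $h^t_i=h_i+tu_i$. Negative subscripts denote omitted indices. By symmetry and multilinearity,
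$$
\frac{d}{dt}\Lambda(h^t)=\sum_i\Lambda(u_i;h^t_{-i})=\Lambda\Big(\sum_iu_i;h^t_{-1}\Big)+\sum_{i>1}\Lambda\big(u_i\otimes(h_1^t-h_i^t);h^t_{-1,-i}\big).
$$
Lemma 2 with $r=1,2$, $\kappa=1/L$ and $b\ge p/4$ now gives (5.1).

*Step 2: Equalizing the block averages.* We modify $g$ so that every block has average $\bar f$. For a block $B$, put
$$
w=\min(1,\bar f/\bar g_B),\qquad\delta=\int(\bar g_B-\bar f)_+\,d\sigma=\int(\bar f-\bar g_B)_+\,d\sigma .
$$
If $\delta=0$, leave the block unchanged. Otherwise, for $i\in B$, define
$$
a_i=\int g_i(1-w)\,d\sigma,\qquad\tilde g_i=wg_i+\frac{a_i}{\delta}(\bar f-\bar g_B)_+ .
$$
Each $\tilde g_i$ is a density. The $a_i$ average to $\delta$ over $B$, so the $\tilde g_i$ average to $\bar f$.

Since $\bar f\ge1/(2K)$, we have $w\ge1/(2K^2)$ and $1-w\le2K(\bar g_B-\bar f)_+$. Hence $a_i\le2K^2\delta$, and pointwise
$$
g_i/(2K^2)\le\tilde g_i\le L,\qquad|\tilde g_i-g_i|\le2K^2|\bar g_B-\bar f| .
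$$
Construct $\tilde f$ from $f$ in the same way, with the same target $\bar f$. Because $\|\bar f-1\|\le\omega(f)$, the averages over $i$ of $\|\tilde f_i-f_i\|$ and $\|\tilde g_i-g_i\|$ are at most $4K^2\omega$. Therefore (5.1) gives
$$
|\Lambda(f)-\Lambda(\tilde f)|+|\Lambda(g)-\Lambda(\tilde g)|\le K^C(\sqrt p\,\|\bar f-\bar g\|+\omega),\tag{5.2}
$$
and the triangle inequality gives
$$
\sum_B\frac{|B|}p\|\tilde f_B^{(2)}-\tilde g_B^{(2)}\|\le K^C\omega .\tag{5.3}
$$

*Step 3: Exchanging the blocks.* As in Lindeberg's method, replace $\tilde f$ by $\tilde g$ one block at a time. At every stage, at least $p/2-2m\ge p/4$ densities outside the current block $B$ are bounded below by $1/L$. Write each density in $B$ as $1+u_i$, and expand $\Lambda$ according to the number $r$ of factors $u_i$.

The terms with $r\le1$ are the same for $\tilde f$ and $\tilde g$, since their block averages agree. By symmetry, the terms with $r=2$ add up to $\Lambda$ evaluated at
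$$
\tfrac12\Big\{\Big(\sum_{i\in B}u_i\Big)^{\otimes2}-\sum_{i\in B}u_i\otimes u_i\Big\}.
$$
The exchange changes this kernel by $\frac12|B|(\tilde f_B^{(2)}-\tilde g_B^{(2)})$, which integrates to zero in each argument. By Lemma 2, the effect on $\Lambda$ is at most $CL|B|p^{-1}\|\tilde f_B^{(2)}-\tilde g_B^{(2)}\|$. Also by Lemma 2, the terms with $r\ge3$ for either list total at most
$$
\sum_{r\ge3}\binom{2m}{r}\sqrt{r!}\,L^r(4L/p)^{r/2}\le\sum_{r\ge3}(4mL^{3/2}p^{-1/2})^r\le CL^5m^3p^{-3/2}.
$$
There are at most $p/m$ blocks, and $m^2p^{-1/2}\le p^{-1/10}$. Summing over the blocks and using (5.3) and (5.2) proves the lemma. □

Let $H_\alpha$, $\alpha\in\mathbb N_0^n$, be the orthonormal Hermite polynomials on $\mathbb R^n$, and let $|\alpha|$ be the degree of $H_\alpha$. There are $\binom{n+l-1}{l}$ of degree $l$. Part (b) of the next lemma uses the method of Chatterjee (2009) and Nourdin, Peccati and Réveillac (2010).

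LEMMA 4. *Let $z_1,\dots,z_p$ be the columns of an $n\times p$ matrix with independent $N(0,\mathbf R)$ rows, where $\mathbf R=(r_{ij})$ is a correlation matrix with $\|\mathbf R\|\le2M$. Put $\zeta_\alpha=p^{-1/2}\sum_iH_\alpha(z_i)$ for $\alpha\ne0$.*

(a) *The $\zeta_\alpha$ are uncorrelated, with variances $1+m_{|\alpha|}(\mathbf R)\le\|\mathbf R\|$. For every set $B$ of indices and every Hilbert space valued function $h$ with $Eh(z_1)=0$,*
$$
E\Big\|\sum_{i\in B}h(z_i)\Big\|^2\le\|\mathbf R\|\,|B|\,E\|h(z_1)\|^2 .
$$

(b) *The vector $\zeta=(\zeta_\alpha)_{1\le|\alpha|\le k}$ can be coupled with a centered normal vector $Z$ with the same covariance so that $E|\zeta-Z|\le e^{C(n+k)}p^{-1/4}$.*

PROOF. We have $EH_\alpha(z_i)H_\beta(z_j)=\mathbf 1_{\{\alpha=\beta\}}r_{ij}^{|\alpha|}$. By Schur's product theorem, every positive integer Hadamard power of $\mathbf R$ has norm at most $\|\mathbf R\|$. Expanding $h$ in Hermite polynomials proves (a).

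For (b), note that $\zeta_\beta$ is an eigenfunction, with eigenvalue $-|\beta|$, of the Ornstein–Uhlenbeck operator $\sum_{i,j}r_{ij}\nabla_i\cdot\nabla_j-\sum_iz_i\cdot\nabla_i$. For smooth $\varphi$ with bounded derivatives, integration by parts gives $E\zeta_\beta\varphi(\zeta)=\sum_\alpha EY_{\alpha\beta}\,\partial_\alpha\varphi(\zeta)$, where
$$
Y_{\alpha\beta}=\frac1{p|\beta|}\sum_i\nabla H_\alpha(z_i)\cdot V_{\beta i},\qquad V_{\beta i}=\sum_jr_{ij}\nabla H_\beta(z_j).
$$
In particular, $EY_{\alpha\beta}=E\zeta_\alpha\zeta_\beta$. The gradient of $Y_{\alpha\beta}$ with respect to $z_i$ is
$$
(p|\beta|)^{-1}\{\nabla^2H_\alpha(z_i)V_{\beta i}+\nabla^2H_\beta(z_i)V_{\alpha i}\}.
$$
Now $E\|\nabla^2H_\alpha(z_i)\|_F^2\le k^2$ and $\sum_iE|V_{\beta i}|^2\le\|\mathbf R\|^2pk$. By hypercontractivity, a vector $V$ of Gaussian polynomials of degree at most $k$ satisfies $(E|V|^4)^{1/2}\le3^kE|V|^2$. The Cauchy–Schwarz inequality and the Gaussian Poincaré inequality, whose constant is $\|\mathbf R\|$, therefore give $\operatorname{var}(Y_{\alpha\beta})\le e^{Ck}/p$.

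Let $N\le2^{n+k}$ be the dimension of $\zeta$. Convolving a 1-Lipschitz function with $N(0,\eta^2\mathbf I)$ changes it by at most $\eta\sqrt N$. The result, $\varphi$, has second partial derivatives bounded by $1/\eta$. With $Z$ independent of $\zeta$, differentiating $E\varphi(\sqrt t\,\zeta+\sqrt{1-t}\,Z)$ in $t$ gives
$$
|E\varphi(\zeta)-E\varphi(Z)|\le\frac1{2\eta}\sum_{\alpha,\beta}E|Y_{\alpha\beta}-EY_{\alpha\beta}|\le\frac{N^2e^{Ck}}{\eta\sqrt p}.
$$
Take $\eta=p^{-1/4}$ and apply Kantorovich duality. □

Our estimators are built from the signs $s_{ri}$ of the observations, where $r$ indexes observations and $i$ indexes variables. Recall that $Es_{ri}s_{rj}=\tau(\gamma_{ij})$, where $\tau(x)=(2/\pi)\arcsin x$. For nonempty $A\subset\{1,\dots,n\}$, define
$$
S_A=p^{-1/2}\sum_i\prod_{r\in A}s_{ri},\qquad t_l(\Gamma)=\frac1p\sum_{i\ne j}\tau(\gamma_{ij})^l .
$$
The $S_A$ are centered and uncorrelated. Their variances are $1+t_{|A|}(\Gamma)$, which is at most $M$ by Lemma 4(a).

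LEMMA 5. *Fix $n$ and real numbers $h_A$, and let $U=\sum_{A\ne\varnothing}h_A(S_A^2-1)$. For every $x>0$,*
$$
\limsup_{p\to\infty}\sup_{\Gamma\in\mathcal C_p}P(|U-EU|\ge x)\le2M^2x^{-2}\sum_Ah_A^2 .
$$
*In particular, for $l\le n$, the statistic $\hat t_l=\binom nl^{-1}\sum_{|A|=l}(S_A^2-1)$ is unbiased for $t_l(\Gamma)$ and satisfies this bound with $\sum_Ah_A^2=\binom nl^{-1}$.*

PROOF. Take any sequence of matrices with $p\to\infty$, and pass to a subsequence along which all the $m_l$ converge. Truncate the Hermite expansion of each product of signs at degree $k$. By Lemma 4(a), the resulting $L^2$ error in $S_A$ tends to zero as $k\to\infty$, uniformly in $p$. By Lemma 4(b), the truncated sums are jointly asymptotically normal.

Hence the $S_A$ converge jointly to independent centered normal variables, and their variances converge as well. The limit of $U-EU$ has mean zero and variance at most $2M^2\sum_Ah_A^2$. Chebyshev's inequality for this limit completes the proof. □

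PROOF OF THEOREM 1. We make the columns conditionally independent, and then couple the two models so that Lemma 3 applies.

Put $\mathbf R=\{\Gamma-(1-\rho)\mathbf I\}/\rho$. By (A), this is a correlation matrix with $\|\mathbf R\|\le2M$, and $m_l(\mathbf R)=\rho^{-l}m_l(\Gamma)$. We can write
$$
x_i=\sqrt\rho\,z_i+\sqrt{1-\rho}\,e_i,
$$
where the $z_i$ are as in Lemma 4 and the $e_i$ are independent standard normal vectors, independent of the $z_i$.

Let $\sigma$ be the uniform law on lines in $\mathbb R^n$. Given the $z_i$, the lines $[x_i]$ are independent with densities $f_i=\phi_{z_i}$, where, for a unit vector $v$,
$$
\phi_z([v])=e^{-a^2|z|^2/2}\,E\cosh(a\chi\,z\cdot v),\qquad a^2=\rho/(1-\rho).
$$
Here $\chi$ is the length of a standard normal vector in $\mathbb R^n$. Gaussian concentration gives $Ee^{t\chi}\le e^{t\sqrt n+t^2/2}$ for $t\ge0$, and so
$$
e^{-a^2|z|^2/2}\le\phi_z\le e^{a\sqrt n|z|}.\tag{5.4}
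$$
Define $z_i'$ and $g_i=\phi_{z_i'}$ from $\Gamma'$ in the same way. We now bound the quantities in Lemma 3.

*Regularity.* With probability at least $1-1/p$, all the $|z_i|$ are at most $\sqrt n+2\sqrt{\log p}$. Also $P(|z_i|^2>8n)\le1/8$. By Lemma 4(a) and Chebyshev's inequality, with probability at least $1-C/p$ at least $3p/4$ indices have $|z_i|^2\le8n$. Fix $\delta>0$, to be chosen later. Since $2a\sqrt{n\log p}\le a^2n/\delta+\delta\log p$, (5.4) shows that $f$ and $g$ are $K$-regular with
$$
K=e^{C_\delta n}p^\delta,
$$
except on an event of probability at most $C/p$.

*Block averages.* We have $E\phi_{z_1}=1$. Take $\Theta=E(\phi_{z_1}\otimes\phi_{z_1})$, which is the same in both models. By (5.4), $E\sup\phi_{z_1}^4\le e^{Cn}$. Applying Lemma 4(a) to each block gives
$$
E\{\omega(f)+\omega(g)\}\le e^{Cn}p^{-1/10}.\tag{5.5}
$$

*Overall averages.* For a standard normal vector $x$, let $c_\alpha=\rho^{|\alpha|/2}E\{H_\alpha(x)\mid[x]\}\in L^2(\sigma)$. This vanishes when $|\alpha|$ is odd. Conditional expectation is a contraction, so $\|\sum b_\alpha c_\alpha\|^2\le\sum\rho^{|\alpha|}b_\alpha^2$ for any real $b_\alpha$. Mehler's formula gives $\phi_z=\sum_\alpha H_\alpha(z)c_\alpha$. Hence
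$$
\sqrt p\,(\bar f-1)=\sum_{|\alpha|=2,4,\dots}\zeta_\alpha c_\alpha .
$$
By Lemma 4(a), the part with $|\alpha|>k$ has expected squared norm at most
$$
2M\sum_{l>k}\binom{n+l-1}l\rho^l\le2M\rho^{k/2}(1-\sqrt\rho)^{-n}.\tag{5.6}
$$
Take $k=\lceil c_1\log p\rceil$, with $c_1$ so small that the bound in Lemma 4(b) is at most $e^{Cn}p^{-1/8}$.

Let $Z$ and $Z'$ be the normal vectors of Lemma 4(b) for the two models, restricted to even degrees. Their coordinates of degree $l$ have variances $v_l=1+\rho^{-l}m_l(\Gamma)$ and $v_l'=1+\rho^{-l}m_l(\Gamma')$. Both are at least one, so the Kullback–Leibler divergence between $N(0,v_l)$ and $N(0,v_l')$ is at most $(v_l-v_l')^2/2$. By Pinsker's inequality, $Z$ and $Z'$ can be coupled so that $P(Z\ne Z')$ is at most the first term on the right of (2.2).

Join this coupling with the two couplings from Lemma 4(b). This produces a coupling of $(z_i)$ and $(z_i')$. Together with (5.6), it gives
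$$
E\big(\sqrt p\,\|\bar f-\bar g\|\,\mathbf 1_{\{Z=Z'\}}\big)\le e^{Cn}p^{-c_2}\tag{5.7}
$$
for some $c_2\in(0,1/10]$ depending only on $M$.

*Conclusion.* Condition on the coupled variables. Apply Lemma 3 when $Z=Z'$ and both lists are regular, and use the bound one otherwise. By convexity of total variation, (5.5) and (5.7),
$$
\mathrm{TV}(Q_\Gamma,Q_{\Gamma'})\le P(Z\ne Z')+C/p+K^Ce^{Cn}p^{-c_2}.
$$
The exponent of $K$ is absolute. So we can choose $\delta$ such that the power of $p$ in $K^C$ is at most $c_2/2$. This proves (2.2). □

PROOF OF THEOREM 2. Suppose that (B) fails. Then, for some $\epsilon>0$, there are two sequences whose profiles have the same limit and for which $|T(\Gamma_p)-T(\Gamma_p')|>2\epsilon$. For fixed $n$, Theorem 1, (2.1) and dominated convergence give $\mathrm{TV}(Q_{\Gamma_p},Q_{\Gamma_p'})\to0$. An estimator with accuracy $\epsilon$ would give a test whose errors sum to at most $1/2$, which contradicts Lemma 1. So $n_p(T,\epsilon)\to\infty$ along these sequences.

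Now suppose that (B) holds. The measures on $[0,1-1/M]$ with mass at most $M$ form a weakly compact metrizable set. For even $l\ge2$, the map $\nu\mapsto\int\tau(x)^lx^{-2}d\nu(x)$ is continuous on this set and takes $\nu_\Gamma$ to $t_l(\Gamma)$. These maps separate measures by the Stone–Weierstrass theorem, because $\tau^2$ is injective and $\tau(x)^2/x^2$ extends to a positive continuous function.

It follows that for each $\epsilon>0$ there are $k$, $\delta>0$ and $p_0$ such that, for $p\ge p_0$ and $\Gamma,\Gamma'\in\mathcal A_p$,
$$
\max_{l\le k,\ l\text{ even}}|t_l(\Gamma)-t_l(\Gamma')|\le2\delta\quad\Longrightarrow\quad|T(\Gamma)-T(\Gamma')|\le\epsilon .
$$
Otherwise, a subsequence of counterexamples would violate (B).

By Lemma 5, for a large fixed $n$ and all large $p$, the estimates $\hat t_l$ with $l\le k$ are all within $\delta$ of their means with probability at least $3/4$. Choose any $\hat\Gamma\in\mathcal A_p$ with $|t_l(\hat\Gamma)-\hat t_l|\le\delta$ for all even $l\le k$, if one exists. Then $T(\hat\Gamma)$ has the required accuracy. □

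PROOF OF THEOREM 3. Put $\tilde\gamma_{ij}=\sin\{\frac\pi{2n}\sum_rs_{ri}s_{rj}\}$. By Hoeffding's inequality, with probability at least $0.9$,
$$
\max_{i,j}|\tilde\gamma_{ij}-\gamma_{ij}|\le\lambda:=C(\log p/n)^{1/2}.\tag{5.8}
$$
On this event, any $\hat\Gamma\in\mathcal A_p$ that is entrywise within $\lambda$ of $(\tilde\gamma_{ij})$ satisfies $\|\hat\Gamma-\Gamma\|_F^2\le8dp\lambda^2$. This proves the upper bound.

Suppose that $T$ is not dimension-free. By Theorem 2, there are $\epsilon>0$ and two sequences with the same limiting profile such that $|T(\Gamma_p)-T(\Gamma_p')|\ge5\epsilon$. Fix a small $\eta>0$. We modify both sequences in four steps so that their profiles become exactly equal.

1. Replace each matrix $\Gamma$ by $(1-\eta)\Gamma+\eta\mathbf I$. The eigenvalues now lie in $[1/M+\eta/2,M-\eta/2]$, and the profiles still have a common limit.

2. Round the absolute off-diagonal entries down to a finite grid that contains zero and has mesh at most $\eta/(2d)$. Choose its positive points to avoid the atoms of the limiting profile. The change in operator norm is at most $\eta/2$, so (A) still holds. For each positive grid value, the numbers of entries with that absolute value in the two matrices differ by $o(p)$.

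3. Select each variable independently with probability $\eta$, and set all its correlations with other variables to zero. This preserves (A). Since degrees are bounded, Chebyshev's inequality gives an outcome with $(\eta+o(1))p$ selected variables in which each count in step 2 is multiplied by $(1-\eta)^2$, up to $o(p)$.

4. Make the counts equal by correlating $o(p)$ disjoint pairs of selected variables. The values used are at most $1-1/M$, so (A) is preserved.

The resulting matrices lie in $\mathcal A_p$ and have equal profiles. Each has moved by at most $C_d\sqrt{\eta p}$ in Frobenius norm, where $C_d$ depends only on $d$ and $M$. For small $\eta$, their values of $T$ therefore differ by more than $2\epsilon$. Theorem 1 and Lemma 1 give the lower bound. □

PROOF OF THEOREM 4. *Upper bound.* Let $V$ have the triangular density on $[-1,1]$, and put
$$
\psi(x)=1-E\cos(xV)=1-\{\sin(x/2)/(x/2)\}^2 .
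$$
Then $\psi(0)=0$, $\psi\le1$, $\psi(x)\ge1-4/x^2$ and $\psi(x)\ge\min(x^2,1)/13$. Let $t=b\sqrt d$, where $b\ge1$ is a large constant depending on $M$ and $\epsilon$. Define
$$
\theta=\frac1p\sum_{i\ne j}\psi\{t\tau(\gamma_{ij})\}.
$$
Under $H_0$, $\theta\le d$. We claim that under $H_1$,
$$
\theta\ge d\{1+\epsilon/(66M)\}.\tag{5.9}
$$

Let $u>0$ be the $dp$th largest absolute off-diagonal entry. Since $m_2(\Gamma)\le M$, we have $u^2\le M/d$. Using $|\tau(x)|\ge2|x|/\pi$, the entries beyond the largest $dp$ contribute at least $\epsilon\min(t^2,u^{-2})/33$ to $\theta$. If $u^{-2}\ge bd$, this is at least $2d$ for large $b$. If $u^{-2}<bd$, it is still at least $\epsilon d/(33M)$, and the largest $dp$ entries contribute at least $d(1-\pi^2/b)$. In both cases (5.9) holds for large $b$.

With $\iota=\sqrt{-1}$, consider the statistic
$$
U=\frac1p\sum_{i\ne j}\Big[1-E_V\operatorname{Re}\prod_{r=1}^n\Big(1+\frac{\iota tVs_{ri}s_{rj}}n\Big)\Big].
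$$
It has the form in Lemma 5, with $|h_A|\le(t/n)^{|A|}$. Hence $\sum_Ah_A^2\le e^{t^2/n}$. Given $V$, the product has mean $(1+\iota y/n)^n$, where $y=tV\tau(\gamma_{ij})$. A telescoping sum gives
$$
|(1+\iota y/n)^n-e^{\iota y}|\le\frac{y^2}{2n}e^{y^2/(2n)}\le\gamma_{ij}^2e^{t^2/n}.
$$
Take $n=\lceil2b^2d/\log d\rceil$, so that $e^{t^2/n}\le\sqrt d$. Then $|EU-\theta|\le M\sqrt d$ and $\sum_Ah_A^2\le\sqrt d$. Reject $H_0$ when $U>d\{1+\epsilon/(132M)\}$. By (5.9) and Lemma 5, both error probabilities are below $1/4$ when $d\ge d_0$ and $p$ is large.

*Lower bound.* Put $k=\lceil2\log d\rceil$ and $\beta=k^2/d$, and take $d$ so large that $\beta\le1/4$. Let $y_0,\dots,y_k$ be the extremal points of the Chebyshev polynomial of degree $k$ for the interval $[1/d,\beta]$. Let $w_j$ be the values at zero of the corresponding Lagrange basis polynomials. Then $\sum_jw_jP(y_j)=P(0)$ for every polynomial $P$ of degree at most $k$. In particular, $\sum_jw_j=1$. The $w_j$ alternate in sign, so taking $P$ to be the Chebyshev polynomial gives
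$$
\sum_j|w_j|=\cosh\Big(k\log\frac{k+1}{k-1}\Big)\le5 .
$$
Consequently, the measures
$$
\pi_0=\frac1{24}\sum_j(w_j)_+\delta_{y_j},\qquad\pi_1=\frac1{24}\Big\{\delta_0+\sum_j(-w_j)_+\delta_{y_j}\Big\}
$$
have mass at most $1/8$, and their moments agree up to order $k$.

We realize them by block diagonal matrices. For an atom of mass $w$ at $y>0$, choose a power of two $q$ with $1/8<qy\le1/4$, and use $\lfloor wp/(2q^2y)\rfloor$ blocks $\mathbf I+\sqrt{qy}\,\mathbf G_q$. These blocks have eigenvalues in $[1/2,3/2]$ and occupy at most $8wp$ variables. Their nonzero off-diagonal entries have square $y$, and the sum of these squares is $wp-o(p)$. For the atom at zero, use $y=p^{-1/2}$. Leave the unused variables independent.

This produces $\Gamma\in\mathcal C_p$ from $\pi_0$ and $\Gamma'\in\mathcal C_p$ from $\pi_1$. Since $y_j\ge1/d$, the matrix $\Gamma$ has at most $dp/8$ nonzero off-diagonal entries. The smallest nonzero entries of $\Gamma'$ give $D_d(\Gamma')\ge1/24-o(1)$. So $\Gamma$ satisfies $H_0$, and $\Gamma'$ satisfies $H_1$ for large $p$.

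For even $l$, the difference $m_l(\Gamma)-m_l(\Gamma')$ tends to $\int y^{l/2-1}d(\pi_0-\pi_1)$. This limit is zero for $l\le2k$, and is at most $\beta^{l/2-1}$ in absolute value otherwise. If $n\le cd/\log d$ with $c$ small, and $d$ is large, then $4e\beta\{1+n/(2k)\}\le1/e$. Theorem 1 and dominated convergence give
$$
\limsup_{p\to\infty}\mathrm{TV}(Q_\Gamma,Q_{\Gamma'})^2\le\beta^{-2}\sum_{l>2k}\{4e\beta(1+n/l)\}^l\le2d^2e^{-2k}\le2d^{-2}.
$$
The lower bound follows from Lemma 1. □

PROOF OF THEOREM 5. *Lower bound.* Choose a power of two $q$ with $d/4<q\le d/2$. Let $\Gamma$ and $\Gamma'$ consist of as many diagonal blocks $\mathbf I+\mathbf A/4$ and $\mathbf I+\mathbf A'/4$, respectively, as will fit, followed by an identity block. Both have eigenvalues in $[1/2,3/2]$, and their profiles are equal.

By (4.1), $D_d(\Gamma^{-1})=0$. Apart from a bounded number of rows, each row of $\Gamma'^{-1}$ has $q^2$ entries of absolute value $1/(6q)$. Removing at most $q^2p/2$ entries therefore leaves a sum of squares of at least $(1/72-o(1))p$. Since $q^2/2\ge d^2/32\ge d$, the matrix $\Gamma'$ belongs to both alternatives for large $p$. Now apply Theorem 1 and Lemma 1.

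*Upper bound.* Compute $(\tilde\gamma_{ij})$ from a first sample, and work on the event (5.8). Look for $\Gamma_1\in\mathcal C_p$ that is entrywise within $\lambda$ of this matrix and satisfies $D_d(\Gamma_1^{-1})=0$. Reject if there is none. Otherwise, put $\Delta=\Gamma_1^{-1}-\Gamma^{-1}$, so that $\Gamma-\Gamma_1=\Gamma\Delta\Gamma_1$.

Under the null hypothesis, $\Gamma_1$ exists and $\Delta$ has at most $3dp$ nonzero entries. Hence
$$
M^{-2}\|\Delta\|_F^2\le\operatorname{tr}\{\Delta(\Gamma-\Gamma_1)\}\le2\lambda\sqrt{3dp}\,\|\Delta\|_F,
$$
which gives $\|\Gamma-\Gamma_1\|_F^2\le Cdp\lambda^2$. Under the alternative, $\|\Delta\|_F^2\ge\epsilon p$, so $\|\Gamma-\Gamma_1\|_F^2\ge M^{-4}\epsilon p$.

Let $\mathbf B$ and $\mathbf B_1$ be obtained by applying $\tau$ entrywise to $\Gamma$ and $\Gamma_1$. The function $\tau$ is bi-Lipschitz on $[-1+1/M,1-1/M]$. So the quantity
$$
p^{-1}\|\mathbf B-\mathbf B_1\|_F^2=1+t_2(\Gamma)-2p^{-1}\operatorname{tr}(\mathbf B\mathbf B_1)+p^{-1}\|\mathbf B_1\|_F^2\tag{5.10}
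$$
is at most $Cd\lambda^2$ under the null hypothesis and at least $c\epsilon$ under the alternative. With a first sample of size $C'\epsilon^{-1}d\log p$ and $C'$ large, the former bound is at most $c\epsilon/2$.

It remains to estimate (5.10) from a second, independent sample. Lemma 5 handles $t_2(\Gamma)$. If $\mathbf s_r$ is the vector of signs of observation $r$, then $p^{-1}\mathbf s_r^T\mathbf B_1\mathbf s_r$ has mean $p^{-1}\operatorname{tr}(\mathbf B\mathbf B_1)$. It lies in $[0,M]$, because the power series of $\tau$ writes $\mathbf B_1$ as a convex combination of Hadamard powers of $\Gamma_1$. Thus, for large $p$, a second sample whose size depends only on $M$ and $\epsilon$ estimates (5.10) within $c\epsilon/5$ with probability at least $0.9$. Rejecting when the estimate exceeds $3c\epsilon/4$ gives both error probabilities at most $0.2$. □
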